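\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{primetheorem}{Theorem}

\title[Largest eigenvalue and bi-average degree: sharp constants]
  {Sharp bounds for the largest eigenvalue \\
   in terms of the bi-average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
For a graph $G$ of order $n$, let $\M(G)$ be the maximum of
$e(X,Y)/\sqrt{|X||Y|}$ over all non-empty vertex sets $X$ and $Y$. Lev proved
that the largest eigenvalue $\lmax(G)$ is at most $(\frac14\log n+1)\M(G)$.
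We show that
  $$ \lmax(G)\le(\kappa\log n+1)\,\M(G),\qquad
     \kappa=\frac1{3\sqrt2\,\arccos(1/3)}=0.1914\ldots, $$
and that the largest possible value of $\lmax(G)/\M(G)$ is
$\kappa\log n+O(1)$. We also determine this largest value, up to a bounded
additive term, for graphs of maximum degree at most $D$, where it is
$\frac12\log D+O(1)$, and for bipartite graphs with partite sets of any
prescribed sizes.
\end{abstract}

\maketitle

\section{Background and results: general graphs}\label{s:general}

We write $\lmax(G)$ for the largest adjacency eigenvalue of a graph $G$, and
$\Delta(G)$ for its maximum degree. Graphs are finite and simple and, except
in the random construction of Section~\ref{s:example}, have at least one edge.
Logarithms are natural. For subsets $X,Y$ of the vertex set $V$, let $e(X,Y)$
be the number of adjacent pairs in $X\times Y$. Following Lev \cite{L1}, we
consider the maximum bi-average degree
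  $$ \M(G):=\max_{\varnothing\ne X,Y\subseteq V}
                                       \frac{e(X,Y)}{\sqrt{|X||Y|}}. $$
The same notion of density was introduced for directed graphs by Kannan and
Vinay \cite{KV}. The main theorem of \cite{L1} states that if $|V|=n$, then
\begin{equation}\label{e:lev}
  \textstyle \M(G)\le\lmax(G)\le\big(\frac14\log n+1\big)\,\M(G).
\end{equation}
Lev conjectured that the logarithmic factor can be improved, and constructed
graphs with $\lmax(G)/\M(G)\gg(\log n/\log\log n)^{1/8}$.

For general matrices, the order of magnitude in such estimates is well
understood. Logarithmic bounds for the operator norm in terms of the values of
the bilinear form on $(0,1)$-vectors were given by Bollob\'as and Nikiforov
\cite{BN}, Bilu and Linial \cite{BL}, Nikiforov \cite{N}, and, in a later
paper, Lev \cite{L2}. All these bounds are tight up to constant factors.
Indeed, the proof of \eqref{e:lev} applies to every non-negative matrix, and
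the matrix $((kl)^{-1/2})_{1\le k,l\le n}$ shows that in this generality even
the coefficient $\frac14$ cannot be lowered; see the proof of
\cite[Theorem~1]{N}. Bollob\'as and Nikiforov converted this matrix into
regular graphs whose \emph{second} eigenvalue exceeds their discrepancy by a
factor of order $\log n$.

In view of these examples, one should expect the order $\log n$ to be correct
in \eqref{e:lev} too, and the real question is that of the coefficient. To our
knowledge, the value $\frac14$ has not been improved, nor has any value been
shown to be optimal for graphs. Our main result finds the optimal value. Let
  $$ \kappa:=\frac1{3\sqrt2\,\arccos(1/3)}=0.1914\ldots\,. $$

\begin{theorem}\label{t:order}
Every graph $G$ of order $n$ satisfies
  $$ \lmax(G)\le(\kappa\log n+1)\,\M(G). $$
Conversely, there is an absolute constant $C$ such that for each $n\ge2$, some
graph $G$ of order $n$ satisfies
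  $$ \lmax(G)\ge(\kappa\log n-C)\,\M(G). $$
\end{theorem}

Thus \eqref{e:lev} is improved for every $n$, and no further improvement is
possible beyond an additive constant in the factor. We do not determine this
additive constant.

The gain comes from two properties of $(0,1)$-matrices. The entries are at
most $1$, so that $e(X,Y)\le|X||Y|$. The non-zero entries are at least $1$, so
that, taking a vertex of maximum degree together with its neighborhood,
\begin{equation}\label{e:star}
  \Delta(G)\le\M(G)^2.
\end{equation}
Consequently, the ratio $e(X,Y)/\sqrt{|X||Y|}$ can be close to $\M(G)$ only if
the numbers $\log|X|$, $\log|Y|$, and $2\log\M(G)$ nearly satisfy the triangle
inequalities. This leads to an integral operator whose norm is largest when
$\M(G)=n^{1/3}$, and $\kappa$ arises from that norm.

For sparse graphs, \cite[Theorem~2]{L1} replaces the factor in \eqref{e:lev}
with
  $$ \textstyle\sqrt{\big(\log\Delta(G)+1\big)\big(\frac14\log n+1\big)}, $$
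while Bilu and Linial \cite{BL} (see also \cite{L2}) give a factor
$O(\log(\Delta(G)/\M(G))+1)$. Our second result contains both estimates and
has the optimal coefficient.

\begin{theorem}\label{t:degree}
Every graph $G$ satisfies
  $$ \frac{\lmax(G)}{\M(G)}\le\log\frac{\Delta(G)}{\M(G)}+1
        \le\frac12\log\Delta(G)+1\le\log\M(G)+1. $$
Conversely, there is an absolute constant $C$ such that for each $D\ge1$, some
bipartite graph $G$ with $\Delta(G)\le D$ and $\M(G)\le\sqrt D$ satisfies
  $$ \textstyle\lmax(G)\ge\big(\frac12\log D-C\big)\,\M(G). $$
\end{theorem}

In particular, each of the three upper bounds in Theorem~\ref{t:degree} is
best possible up to an additive constant.

\section{Background and results: bipartite graphs}\label{s:bipartite}

We use two elementary facts from \cite[Claim~1 and Corollary~1]{L1}. First, if
$G$ is bipartite with the partite sets $U$ and $W$, then the maximum defining
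$\M(G)$ is attained with $X\subseteq U$ and $Y\subseteq W$. Second, the
bipartite double cover of any graph $G$ satisfies $\M(G\times K_2)=\M(G)$; it
also has the same largest eigenvalue and maximum degree as $G$.

Denote by $\Delta_U$ and $\Delta_W$ the maximum degrees of the vertices in $U$
and in $W$. For $X\subseteq U$ and $Y\subseteq W$ with $|X|=s$ and $|Y|=t$ we
have
\begin{equation}\label{e:four}
  e(X,Y)\le F(s,t):=
           \min\big\{st,\ \M(G)\sqrt{st},\ \Delta_Us,\ \Delta_Wt\big\}.
\end{equation}
The last two bounds here, together with \eqref{e:star}, give
\begin{equation}\label{e:degrees}
  1\le\max\{\Delta_U,\Delta_W\}\le\M(G)^2\le\Delta_U\Delta_W.
\end{equation}

For partite sets of sizes $m$ and $n$, the factor obtained in
\cite[Theorem~$1'$]{L1} is $\sqrt{(\frac14\log m+1)(\frac14\log n+1)}$. To
describe the true answer, suppose that $2\le m\le n$, write
$n':=\min\{n,m^2\}$, let $\omega$ be the smallest positive root of
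\begin{equation}\label{e:omega}
  3\cos\Big(\frac\omega3\log(mn')\Big)=\cos\Big(\omega\log\frac{n'}m\Big)
\end{equation}
(its existence is checked in Section~\ref{s:proofs}), and set
  $$ \Gamma(m,n):=\frac1{2\sqrt2\,\omega}. $$
In the two extreme cases the equation is solved at once:
\begin{equation}\label{e:extreme}
  \Gamma(n,n)=\kappa\log n,\qquad
  \Gamma(m,n)=\frac{\log m}{\pi\sqrt2}\quad\text{if } n\ge m^2.
\end{equation}

\renewcommand{\theprimetheorem}{\ref{t:order}$'$}
\begin{primetheorem}\label{p:order}
Let $2\le m\le n$. Every bipartite graph $G$ with partite sets of sizes $m$
and $n$ satisfies
  $$ \textstyle\lmax(G)\le\big(\Gamma(m,n)+\frac94\big)\,\M(G), $$
and $\frac94$ can be replaced with $1$ if $m=n$. Conversely, some such graph
satisfies
  $$ \lmax(G)\ge(\Gamma(m,n)-C)\,\M(G), $$
where $C$ is an absolute constant.
\end{primetheorem}

Adding isolated vertices to the larger partite set and using
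\eqref{e:extreme}, we obtain a bound in terms of the smaller set alone. The
corresponding coefficient in \cite[Corollary~2]{L1} is $\frac12$.

\begin{corollary}
If one of the partite sets of a bipartite graph $G$ has size $m\ge2$, then
  $$ \lmax(G)\le\Big(\frac{\log m}{\pi\sqrt2}+\frac94\Big)\,\M(G), $$
and the coefficient $1/(\pi\sqrt2)=0.2250\ldots$ is best possible.
\end{corollary}

\renewcommand{\theprimetheorem}{\ref{t:degree}$'$}
\begin{primetheorem}\label{p:degree}
Every bipartite graph $G$ with the partite sets $U$ and $W$ satisfies
  $$ \frac{\lmax(G)}{\M(G)}
       \le\frac12\log\frac{\Delta_U\Delta_W}{\M(G)^2}+1
       \le\frac12\log\min\{\Delta_U,\Delta_W\}+1. $$
\end{primetheorem}

So a degree restriction on just one partite set suffices, regardless of the
order of the graph. Since $\Delta_U\le|W|$, this strengthens the factor
$\sqrt{(\log\Delta_U+1)(\frac14\log|W|+1)}$ of \cite[Theorem~$2'$]{L1}.

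The upper bounds of Theorems \ref{t:order} and~\ref{t:degree} follow by
applying Theorems \ref{p:order} and~\ref{p:degree} to $G\times K_2$, in view
of \eqref{e:extreme} and \eqref{e:star}. In Section~\ref{s:lemmas} we reduce
the bipartite upper bounds to two lemmas, which are proved in
Section~\ref{s:proofs}. All the converse assertions are proved in
Section~\ref{s:example}.

\section{Two lemmas and deduction of the upper bounds}\label{s:lemmas}

Let $z$ be a vector with non-negative coordinates, listed in non-increasing
order as $z_1\ge\dots\ge z_N$, and put $z_{N+1}:=0$. We define the
\emph{profile} of $z$ to be the function
  $$ \sigma_z(u):=\sum_{t=1}^N(z_t-z_{t+1})\sqrt t\,e^{-|u-\log t|/2},
                                                          \quad u\in\R. $$
Equivalently,
\begin{equation}\label{e:profile}
  \sqrt s\,\sigma_z(\log s)=\sum_{t=1}^N(z_t-z_{t+1})\min\{s,t\},\quad s>0.
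\end{equation}
For integer $s\in[1,N]$ this gives $\sigma_z(\log s)=(z_1+\dots+z_s)/\sqrt s$.
The proof of \eqref{e:lev} in \cite{L1} estimates the largest of these
normalized sums. We keep track of all of them simultaneously.

For a closed interval $I=[\ell,r]$, possibly a single point, and a continuous
function $f$ on $I$, let
  $$ \beta_I(f):=\frac14\int_\ell^r f(v)\,dv+\frac{f(\ell)+f(r)}2. $$

Given positive integers $m,n$ and a real $a\ge0$, write $L_1:=\log m$ and
$L_2:=\log n$. In what follows, $(i,j)$ stands for either of the pairs $(1,2)$
and $(2,1)$. For $u\in[0,L_i]$, define
  $$ I_i(u):=\big[\min\{|a-u|,L_j\},\ \min\{a+u,L_j\}\big]; $$
this is the image of $[|a-u|,a+u]$ under the nearest-point projection onto
$[0,L_j]$.

\begin{lemma}\label{l:profile}
Let $G$ be a bipartite graph with partite sets $U$ and $W$ of sizes $m$ and
$n$, and with the $m\times n$ biadjacency matrix $B$. Write $\M:=\M(G)$ and
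$a:=2\log\M$. If $y\in\R^n$ has non-negative coordinates and $u\in[0,L_1]$,
then
  $$ \sigma_{By}(u)\le\M\,\beta_I(\sigma_y) $$
holds for each of the two intervals
  $$ I=I_1(u)\quad\text{and}\quad
     I=\big[u-2\log(\Delta_W/\M),\ u+2\log(\Delta_U/\M)\big]. $$
\end{lemma}

Note that $a\ge0$ and the second interval is non-empty, by \eqref{e:degrees}.
The lemma does not assume that $m\le n$, so it applies to $B^t$ as well.

The next lemma supplies weights for a version of the Schur test. The weights
depend on $a$, but the resulting bound does not.

\begin{lemma}\label{l:weights}
Suppose that $2\le m\le n$ and $a\ge0$. Let $\gamma:=1$ if $m=n$, and
$\gamma:=\frac94$ otherwise. There exist positive continuous functions
$\phi_1$ on $[0,L_1]$ and $\phi_2$ on $[0,L_2]$ such that, for both choices of
$(i,j)$,
  $$ \beta_{I_i(u)}(\phi_j)\le(\Gamma(m,n)+\gamma)\,\phi_i(u),
                                                   \quad u\in[0,L_i]. $$
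\end{lemma}

In the two proofs below we write $\lambda:=\lmax(G)$ and $\M:=\M(G)$, and we
fix non-zero vectors $x\in\R^m$ and $y\in\R^n$ with non-negative coordinates
such that $By=\lambda x$ and $B^tx=\lambda y$. They exist by the
Perron--Frobenius theorem, and their profiles are strictly positive.

\begin{proof}[Proof of the upper bound in Theorem \ref{p:order}]
Take $\phi_1,\phi_2$ from Lemma~\ref{l:weights} with $a=2\log\M$, and let
  $$ S_1:=\max_{[0,L_1]}\frac{\sigma_x}{\phi_1},\qquad
     S_2:=\max_{[0,L_2]}\frac{\sigma_y}{\phi_2}. $$
For every $u\in[0,L_1]$, the two lemmas give
  $$ \lambda\sigma_x(u)\le\M\,\beta_{I_1(u)}(\sigma_y)
       \le\M S_2\,\beta_{I_1(u)}(\phi_2)
       \le\M S_2\,(\Gamma(m,n)+\gamma)\,\phi_1(u). $$
Hence $\lambda S_1\le(\Gamma(m,n)+\gamma)\M S_2$. The same argument with $B^t$
gives this inequality with $S_1$ and $S_2$ interchanged. Multiplying the two
inequalities, we get $\lambda\le(\Gamma(m,n)+\gamma)\M$.
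\end{proof}

\begin{proof}[Proof of Theorem \ref{p:degree}]
Now let $S_1$ and $S_2$ be the maxima of $\sigma_x$ and $\sigma_y$ over $\R$.
The function $\sigma_x$ increases on $(-\infty,0]$ and decreases on
$[L_1,\infty)$, so $S_1$ is attained on $[0,L_1]$. The second interval of
Lemma~\ref{l:profile} has length $2\log(\Delta_U\Delta_W/\M^2)$, whence
  $$ \lambda S_1
       \le\Big(\frac12\log\frac{\Delta_U\Delta_W}{\M^2}+1\Big)\M S_2. $$
Multiplying by the symmetric inequality gives the first estimate of the
theorem. The second follows from \eqref{e:degrees}.
\end{proof}

\section{Proofs of Lemmas \ref{l:profile} and \ref{l:weights}}\label{s:proofs}

\begin{proof}[Proof of Lemma \ref{l:profile}]
Label the vertices of $W$ so that $y_1\ge\dots\ge y_n$, put $y_{n+1}:=0$, and
let $Y_t$ consist of the first $t$ vertices. Then $y$ is the linear
combination of the characteristic vectors of the sets $Y_t$ with the
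coefficients $y_t-y_{t+1}\ge0$. For integer $s\in[1,m]$, let $X\subseteq U$
index the $s$ largest coordinates of $By$. By \eqref{e:four},
\begin{equation}\label{e:layers}
  \sqrt s\,\sigma_{By}(\log s)=\sum_{t=1}^n(y_t-y_{t+1})\,e(X,Y_t)
                       \le\sum_{t=1}^n(y_t-y_{t+1})\,F(s,t).
\end{equation}
By \eqref{e:profile}, the leftmost expression is linear in $s$ between
consecutive integers, while the rightmost one is concave in $s$. Therefore,
the inequality between them holds for all real $s\in[1,m]$.

Write $s=e^u$ and $t=e^v$, so that $v\in[0,L_2]$. We have
  $$ \frac{F(s,t)}{\M\sqrt{st}}=\min\Big\{e^{(u+v-a)/2},\ 1,\
       \frac{\Delta_U}{\M}\,e^{(u-v)/2},\ \frac{\Delta_W}{\M}\,e^{(v-u)/2}
                                                                \Big\}. $$
We claim that, for each of the two intervals in the lemma,
\begin{equation}\label{e:dist}
  F(s,t)\le\M\sqrt{st}\;e^{-\dist(v,I)/2}.
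\end{equation}
For the second interval, $e^{-\dist(v,I)/2}$ is exactly the minimum of the
last three of the four terms above. For the first interval, recall that
$\Delta_U/\M$ and $\Delta_W/\M$ do not exceed $\M=e^{a/2}$. Thus the minimum
of the four terms is at most
  $$ \min\big\{1,\ e^{(v-|a-u|)/2},\ e^{(a+u-v)/2}\big\}
                            =e^{-\dist(v,[|a-u|,a+u])/2}. $$
Projecting an interval onto $[0,L_2]$ does not increase its distance from a
point of $[0,L_2]$, and \eqref{e:dist} follows.

Direct integration shows that the function $g_v(w):=e^{-|w-v|/2}$ satisfies
  $$ \beta_I(g_v)=e^{-\dist(v,I)/2},\quad v\in\R. $$
(In the language of potential theory, $\beta_I$ is the equilibrium measure of
$I$ for this kernel.) Substituting \eqref{e:dist} into \eqref{e:layers}, we
conclude that
  $$ \sigma_{By}(u)\le\M\sum_{t=1}^n(y_t-y_{t+1})\sqrt t\;\beta_I(g_{\log t})
                                       =\M\,\beta_I(\sigma_y). \qedhere $$
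\end{proof}

For Lemma~\ref{l:weights} we need some notation, to be used again in
Section~\ref{s:example}. Assume that $2\le m\le n$, write
$\Gamma:=\Gamma(m,n)$, and let
  $$ P_i:=\min\{L_i,2L_j\},\qquad b_i:=(2P_i-P_j)/3,\qquad
                                               \theta_i:=\omega b_i. $$
Thus $P_1=\log m$ and $P_2=\log n'$. Also, $0\le b_1\le b_2$, $b_2>0$, and
$P_i=2b_i+b_j$. Equation \eqref{e:omega} reads
$3\cos(\theta_1+\theta_2)=\cos(\theta_2-\theta_1)$, or
\begin{equation}\label{e:theta}
  2\sin\theta_1\sin\theta_2=\cos\theta_1\cos\theta_2.
\end{equation}
As $\omega$ grows from $0$ to $\pi/(2b_2)$, the difference of the two sides of
\eqref{e:theta} increases from $-1$ to a non-negative value. Hence the
smallest positive root exists and satisfies
$0\le\theta_1\le\theta_2\le\pi/2$. Since
$\cos(\theta_1+\theta_2)=\sin\theta_1\sin\theta_2\ge0$, we also have
$\theta_1+\theta_2\le\pi/2$.

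The numbers $c_1:=\sqrt2\sin\theta_2$ and $c_2:=\cos\theta_1$ are positive,
and by \eqref{e:theta} they satisfy
\begin{equation}\label{e:match}
  \sqrt2\,c_j\sin\theta_j=c_i\cos\theta_i
\end{equation}
for both choices of $(i,j)$. As a result,
\begin{equation}\label{e:ratio}
  \textstyle
  c_i^2=2c_j^2\sin^2\theta_j+\frac12c_j^2\cos^2\theta_j\le2c_j^2.
\end{equation}
If $m=n$, then $c_1=c_2$ and $\tan\theta_1=\tan\theta_2=1/\sqrt2$.

\begin{proof}[Proof of Lemma \ref{l:weights}]
The weight of a point $u$ will depend only on the length of $I_i(u)$. This
amounts to a comparison with a kernel whose rows have nested supports, in the
spirit of the extremal property of chain graphs \cite{BFP}.

\medskip\noindent 1) \emph{The distribution of lengths.}
The length of $I_i(u)$ is
  $$ D_i(u)=\max\big\{0,\ \min\{2u,\ 2a,\ L_j-|a-u|\}\big\}, $$
and it lies in $[0,P_j]$ for all $u\in[0,L_i]$. Define
  $$ N_i(d):=\min\{P_i-d/2,\ 2(P_j-d)\},\quad d\in[0,P_j]. $$
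This function decreases from $P_i$ to $0$. The first term gives the minimum
for $d\le2b_j$, the second for $d\ge2b_j$, and $N_i(2b_j)=2b_i$.

We claim that every non-empty set $J\subseteq[0,L_j]$ of measure $d\le P_j$
satisfies
\begin{equation}\label{e:inf}
  \inf_J D_j\le N_i(d).
\end{equation}
Denote the infimum by $h$; we can assume that $h>0$. Every $v\in J$ satisfies
$h/2\le v\le L_j$ and $|a-v|\le L_i-h$, whence
  $$ h\le2(L_j-d)\quad\text{and}\quad h\le L_i-d/2. $$
The inequality $h\le P_i-d/2$ follows from the second of these estimates if
$P_i=L_i$, and from the first if $P_i=2L_j$. The inequality $h\le2(P_j-d)$
follows from the first estimate if $P_j=L_j$, and from the second if
$P_j=2L_i$, as then $h\le(P_j-d)/2$. This proves \eqref{e:inf}.

\medskip\noindent 2) \emph{The weights.}
Let
  $$ \Psi_i(d):=\begin{cases}
        \sqrt2\,c_j\sin(\omega d/2) &\text{if } 0\le d\le2b_j,\\
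        c_i\cos(\omega(P_j-d))      &\text{if } 2b_j\le d\le P_j.
     \end{cases} $$
By \eqref{e:match}, the two formulas agree at $d=2b_j$, and $\Psi_i$ increases
from $\Psi_i(0)=0$ to $\Psi_i(P_j)=c_i$. Recalling that
$4\Gamma=\sqrt2/\omega$, we find
\begin{equation}\label{e:ode}
  4\Gamma\,\Psi_i'(d)=\Psi_j(N_i(d))=\begin{cases}
        c_j\cos(\omega d/2)             &\text{if } 0\le d\le2b_j,\\
        \sqrt2\,c_i\sin(\omega(P_j-d))  &\text{if } 2b_j\le d\le P_j.
     \end{cases}
\end{equation}
In particular, $\Psi_i$ is concave and $4\Gamma\Psi_i'\le c_j$. We set
  $$ \phi_i(u):=\Psi_i(D_i(u))+\frac{c_j}\Gamma,\quad u\in[0,L_i]. $$

Fix $u\in[0,L_i]$, and write $I:=I_i(u)$ and $d:=D_i(u)$. By \eqref{e:inf},
the non-increasing rearrangement of the restriction of $D_j$ to $I$ is bounded
by $N_i$ on $(0,d)$. Hence, by \eqref{e:ode},
  $$ \int_I\Psi_j(D_j(v))\,dv\le\int_0^d\Psi_j(N_i(w))\,dw
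                                               =4\Gamma\,\Psi_i(d). $$
Being the positive part of a concave function, $D_j$ attains its minimum over
$I$ at an endpoint. By \eqref{e:inf} and \eqref{e:ode}, at that endpoint
$\Psi_j\circ D_j$ is at most $4\Gamma\Psi_i'(d)$. At the other endpoint it is
at most $c_j$. Altogether,
\begin{equation}\label{e:beta}
  \beta_I(\phi_j)\le\Gamma\,\Psi_i(d)+\frac{c_j}2+2\Gamma\,\Psi_i'(d)
                                +\frac{c_i}\Gamma+\frac{c_id}{4\Gamma}.
\end{equation}

\medskip\noindent 3) \emph{Arbitrary $m$ and $n$.}
The second and third summands in \eqref{e:beta} add up to at most $c_j$. The
fourth is at most $\sqrt2\,c_j/\Gamma$, by \eqref{e:ratio}. For the fifth,
concavity gives $c_id\le P_j\Psi_i(d)$, and
  $$ \frac{P_j}{4\Gamma}=\frac{2\theta_j+\theta_i}{\sqrt2}
                                        \le\frac\pi{\sqrt2}<\frac94. $$
Therefore
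  $$ \beta_I(\phi_j)\le\Big(\Gamma+\frac94\Big)\Psi_i(d)+c_j
       +\frac94\cdot\frac{c_j}\Gamma=\Big(\Gamma+\frac94\Big)\phi_i(u). $$

\medskip\noindent 4) \emph{The case $m=n$.}
Here we can drop the indices from $b_i,c_i,\theta_i,L_i$, and $\Psi_i$. By
\eqref{e:beta}, the required estimate
$\beta_I(\phi_j)\le(\Gamma+1)(\Psi(d)+c/\Gamma)$ follows if the function
  $$ H(d):=\Psi(d)+\frac c2-2\Gamma\,\Psi'(d)-\frac{cd}{4\Gamma} $$
is non-negative on $[0,L]$. It is continuous and $H(0)=0$, so it suffices to
show that it is non-decreasing.

For $d\le2b$, put $\tau:=\omega d/2\in[0,\theta]$. Then
  $$ H(d)/c=\sqrt2\,(\sin\tau-\tau)+\tfrac12(1-\cos\tau). $$
The derivative of this expression in $\tau$ is
$\big(\frac12-\sqrt2\tan\frac\tau2\big)\sin\tau$, which is non-negative since
$\tan\frac\tau2\le\frac12\tan\theta=1/(2\sqrt2)$.

For $d\ge2b$, put $\tau:=\omega(L-d)\in[0,\theta]$. Then
  $$ H(d)/c=\cos\tau+\frac12-\frac{\sin\tau+\omega L-\tau}{\sqrt2}. $$
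The derivative in $\tau$ is $(1-\cos\tau-\sqrt2\sin\tau)/\sqrt2\le0$, and
$\tau$ decreases as $d$ increases. This completes the proof.
\end{proof}

\section{Graphs with nearly maximal ratio $\lmax(G)/\M(G)$}\label{s:example}

We start from the matrix $((kl)^{-1/2})$ used in \cite{BN,BL,N}, and treat its
scaled entries as probabilities of independent edges, as in the power-law
model of Chung and Lu \cite{CL}. Two changes are needed to make the error term
bounded. We omit the edges between vertices with very different indices, to
keep the degrees below the limit \eqref{e:star}. We also damp the
probabilities near this cut-off, to leave room for random fluctuations.

For $a\ge0$, consider the polygon
  $$ R:=\{(u,v)\in[0,L_1]\times[0,L_2]\colon u+v\ge a,\ |u-v|\le a\}, $$
where $L_1=\log m$ and $L_2=\log n$ as before. By the norm of a kernel we mean
the norm of the corresponding integral operator between $L^2$ spaces. Let
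$\Lambda(a;m,n)$ be the norm of the characteristic function of $R$. Up to null
sets, the sections of $R$ are the intervals $I_1(u)$ and $I_2(v)$.

\begin{lemma}\label{l:norm}
\begin{itemize}
\item[i)] If $2\le m\le n\le m^2$ and $a=\frac13\log(mn)$, then
  $\Lambda(a;m,n)\ge4\Gamma(m,n)$.
\item[ii)] If $a\ge2$ and $\log n\ge a^2$, then $\Lambda(a;n,n)\ge2a-2$.
\end{itemize}
\end{lemma}

\begin{proof}
i) In the notation of Section~\ref{s:proofs}, we have $a=b_1+b_2$ and
$L_i=P_i=a+b_i$. Define $f_i$ on $[0,L_i]$ by
  $$ f_i(u):=\begin{cases}
       \sqrt2\,c_j\sin(\omega u) &\text{if } 0\le u\le b_j,\\
       c_i\cos(\omega(u-a))      &\text{if } |u-a|\le b_i.
     \end{cases} $$
If $u\le b_j$, then $I_i(u)=[a-u,a+u]$, and the integral of $f_j$ over this
interval is $2c_j\omega^{-1}\sin(\omega u)$. If $w:=|u-a|\le b_i$, then
$I_i(u)=[w,L_j]$, and by \eqref{e:match} the integral is
  $$ \frac{\sqrt2\,c_i}\omega\,\big(\cos(\omega w)-\cos\theta_i\big)
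       +\frac{2c_j}\omega\,\sin\theta_j
                       =\frac{\sqrt2\,c_i}\omega\,\cos(\omega w). $$
In both cases the integral equals $(\sqrt2/\omega)f_i(u)$. Since this holds
for both choices of $(i,j)$, the number $\sqrt2/\omega=4\Gamma(m,n)$ is a
singular value of the operator.

ii) Write $L:=\log n$. The part of $R$ lying in $[a,L]^2$ has area
$2a(L-a)-a^2$. Testing the operator on the characteristic function of $[a,L]$
gives $\Lambda(a;n,n)\ge2a-a^2/(L-a)\ge2a-2$.
\end{proof}

\begin{lemma}\label{l:random}
Let $\mu$ be a sufficiently large real number, and let $m,n$ be integers with
$2\le m,n\le\exp(\mu^{1/4})$. There is a bipartite graph $G$ with partite sets
of sizes $m$ and $n$ such that $\Delta(G)\le\mu^2$, $\M(G)\le\mu$, and
  $$ \textstyle
     \lmax(G)\ge\big(\frac14\Lambda(2\log\mu;m,n)-121\big)\,\mu. $$
\end{lemma}

\begin{proof}
Write $\eps:=2^{-12}$ and $Z:=\exp(\mu^{1/4})$. For real $s,t>0$, let
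  $$ \zeta(s,t):=16\mu^{-1/3}(t/s)^{1/6},\qquad
     q(s,t):=\frac\mu{4\sqrt{st}\,\big(1+\zeta(s,t)+\zeta(t,s)\big)}. $$
The denominator of $q$ is a positive combination of $s^{1/2}t^{1/2}$,
$s^{1/3}t^{2/3}$, and $s^{2/3}t^{1/3}$, so $q$ decreases in each variable.
Take $U$ and $W$ to be disjoint copies of $\{1,\dots,m\}$ and
$\{1,\dots,n\}$. Join $k\in U$ and $l\in W$, independently for all pairs, with
probability
  $$ p_{kl}:=\begin{cases}
       \min\{1,q(k,l)\} &\text{if } \max\{k/l,\,l/k\}\le\eps^2\mu^2,\\
       0                &\text{otherwise}.
     \end{cases} $$
The construction is symmetric in the roles of $U$ and $W$.

\medskip\noindent 1) \emph{The degrees.}
The expected degree of $k\in U$ is
\begin{equation}\label{e:expdeg}
  \sum_l p_{kl}\le\frac\mu{4\sqrt k}\sum_{l\le\eps^2\mu^2k}\frac1{\sqrt l}
                                                 \le\frac12\,\eps\mu^2.
\end{equation}
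Markov's inequality, applied to $2^{\deg k}$, shows that $\deg k>\eps\mu^2$
has probability at most $\exp((\frac12-\log2)\eps\mu^2)$. The same holds for
the vertices of $W$. Hence
\begin{equation}\label{e:maxdeg}
  \Prob\big(\Delta(G)>\eps\mu^2\big)\le2Z\,e^{-\eps\mu^2/6}.
\end{equation}

\medskip\noindent 2) \emph{The bi-average degree.}
Let $X$ and $Y$ be subsets of different partite sets, with
$1\le|X|=s\le|Y|=t$, and put
  $$ \delta:=\mu^{-1}\sqrt{t/s},\qquad T:=\mu\sqrt{st}=t/\delta. $$
Call the pair $(X,Y)$ \emph{bad} if $\delta\le\eps$, $e(X,Y)>T$, and every
vertex of $Y$ has a neighbor in $X$. The last condition reduces the cost of
the union bound; a similar restriction to connected sets is used in \cite{BL}.

Suppose that $\delta\le\eps$, so that $\zeta:=\zeta(s,t)=16\delta^{1/3}\le1$.
By the monotonicity of $q$, the expectation of $e(X,Y)$ is at most the
integral of $q$ over $(0,s]\times(0,t]$. Parametrizing this rectangle by
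$(s\xi_1^2,t\xi_2^2)$, and treating the halves $\xi_2<\xi_1$ and
$\xi_2\ge\xi_1$ separately, we get
  $$ \E\,e(X,Y)\le T\int_0^1\!\!\int_0^1
           \frac{d\xi_1\,d\xi_2}{1+\zeta\,(\xi_2/\xi_1)^{1/3}}
       \le T\Big(\frac12+\frac1{2(1+\zeta)}\Big)\le(1-\eta)T, $$
where $\eta:=\zeta/4=4\delta^{1/3}\le\frac14$.

For a vertex $l$ of the partite set containing $Y$, let $d_l$ be the number of
its neighbors in $X$, and let $\nu_l:=\E\,d_l$. The variables $d_l$ are
independent, and each of them is a sum of independent indicators. Expanding
the first factor of $d_le^{\eta d_l}$ as this sum gives
  $$ \E\big(d_l\,e^{\eta d_l}\big)
                   \le e^\eta\nu_l\exp\big((e^\eta-1)\nu_l\big). $$
The indicator of the event that $(X,Y)$ is bad is at most
$e^{-\eta T}\prod_{l\in Y}d_le^{\eta d_l}$. Moreover,
$\sum_{l\in Y}\nu_l\le(1-\eta)T$ and
  $$ (e^\eta-1)(1-\eta)-\eta=(1-\eta)e^\eta-1\le-\eta^2/2. $$
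Since $\eta^2T/2=8t\delta^{-1/3}$, it follows that
  $$ \Prob\big((X,Y)\text{ is bad}\big)
            \le\exp\big(t-8t\delta^{-1/3}\big)\prod_{l\in Y}\nu_l. $$

Now fix $X$ and $t$, and sum over $Y$. By \eqref{e:expdeg}, the sum of all the
$\nu_l$ is at most $s\mu^2$, so that
  $$ \sum_{|Y|=t}\,\prod_{l\in Y}\nu_l\le\frac{(s\mu^2)^t}{t!}
       \le\Big(\frac e{\delta^2}\Big)^t
       \le\exp\big(6t\delta^{-1/3}-5t\big); $$
the last step uses $\log\delta^{-1/3}\le\delta^{-1/3}-1$. Thus the probability
that $(X,Y)$ is bad for some $Y$ of size $t$ is at most
  $$ \exp\big(-2t\delta^{-1/3}\big)=\exp\big(-2\mu^{1/3}s^{1/6}t^{5/6}\big)
                                      \le\exp\big(-2\mu^{1/3}s\big). $$
There are at most $2Z^s$ choices of $X$ with $|X|=s$, and at most $Z$ choices
of $t$.

Call $G$ \emph{good} if $\Delta(G)\le\eps\mu^2$ and there are no bad pairs. By
the above and \eqref{e:maxdeg}, for large $\mu$ we have
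\begin{equation}\label{e:good}
  \Prob(G\text{ is not good})\le2Ze^{-\eps\mu^2/6}
     +2Z\sum_{s\ge1}\big(Ze^{-2\mu^{1/3}}\big)^s\le e^{-\mu^{1/3}}.
\end{equation}

Every good graph has $\M(G)\le\mu$. Suppose not, and choose subsets $X$ and
$Y$ of different partite sets attaining $\M(G)$, with $|X|\le|Y|$. Then
$e(X,Y)>T$. Every vertex of $Y$ has a neighbor in $X$, as otherwise removing
it would increase the bi-average degree. Since the pair is not bad,
$\delta>\eps$. But then $e(X,Y)\le\eps\mu^2s<\delta\mu^2s=T$, a contradiction.

\medskip\noindent 3) \emph{The largest eigenvalue.}
Let $B$ be the biadjacency matrix of $G$, so that $\lmax(G)=\|B\|$, and let
$\Pi:=(p_{kl})=\E B$. By convexity, $\E\|B\|\ge\|\Pi\|$. We always have
$\|B\|\le\sqrt{mn}\le Z$, so by \eqref{e:good} the graphs which are not good
contribute less than $1$ to $\E\|B\|$. Hence some good graph has
\begin{equation}\label{e:jensen}
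  \lmax(G)\ge\|\Pi\|-1.
\end{equation}

It remains to estimate $\|\Pi\|$, which equals the norm of the kernel
$p_{\lceil s\rceil\lceil t\rceil}$ on $(0,m]\times(0,n]$. We restrict to
$s,t\ge1$ and substitute $s=e^u$, $t=e^v$. This shows that $\|\Pi\|$ is at
least the norm of the kernel
  $$ Q(u,v):=e^{(u+v)/2}\,p_{\lceil e^u\rceil\lceil e^v\rceil},
                              \quad (u,v)\in[0,L_1]\times[0,L_2]. $$
Let $a:=2\log\mu$. We claim that for $(u,v)\in R$, with $h:=a-|u-v|\ge0$,
\begin{equation}\label{e:Q}
  Q(u,v)\ge\frac\mu4\,\big(1-40e^{-h/6}\big).
\end{equation}
We can assume that $40e^{-h/6}<1$, and hence that $e^{-h}<2^{-30}$. Put
$k:=\lceil e^u\rceil$ and $l:=\lceil e^v\rceil$. Then
  $$ \max\{k/l,\,l/k\}\le2e^{|u-v|}=2\mu^2e^{-h}<\eps^2\mu^2
               \quad\text{and}\quad kl\ge e^{u+v}\ge\mu^2. $$
Therefore $p_{kl}=q(k,l)$, and each of $\zeta(k,l)$ and $\zeta(l,k)$ is at
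most $16\cdot2^{1/6}e^{-h/6}<18e^{-h/6}$. Furthermore,
$2u\ge u+v-|u-v|\ge h$, whence
  $$ \sqrt{e^u/k}\ge(1+e^{-u})^{-1/2}\ge1-\tfrac12e^{-h/6}, $$
and the same bound holds for $\sqrt{e^v/l}$. Consequently,
  $$ Q(u,v)\ge\frac\mu4\,\big(1-\tfrac12e^{-h/6}\big)^2
                                        \big(1-36e^{-h/6}\big), $$
which implies \eqref{e:Q}.

By \eqref{e:Q}, the characteristic function of $R$, multiplied by $\mu/4$, is
pointwise at most $Q+Q'$, where $Q'(u,v):=10\mu\,e^{-(a-|u-v|)/6}$ for
$|u-v|\le a$, and $Q'(u,v):=0$ otherwise. The integral of $Q'$ in either
variable is at most $120\mu$, and hence so is its norm. The norm is monotone
on non-negative kernels, so
  $$ \frac\mu4\,\Lambda(a;m,n)\le\|\Pi\|+120\mu. $$
Together with \eqref{e:jensen}, this proves the lemma.
\end{proof}

We can now establish the converse assertions of the theorems. A graph with a
single edge has $\lmax(G)=\M(G)=1$, so bounded values of the parameters can be
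dealt with by increasing $C$.

For Theorem~\ref{p:order}, we may assume that $n\le m^2$, because isolated
vertices affect neither $\lmax(G)$ nor $\M(G)$, and $\Gamma(m,n)$ does not
depend on $n$ in the range $n\ge m^2$. We may also assume that
$\mu:=(mn)^{1/6}$ is large and that $\Gamma(m,n)>121$. Then
$m,n\le\mu^6\le\exp(\mu^{1/4})$, and Lemmas \ref{l:random}
and~\ref{l:norm}\,i) give a graph with
  $$ \lmax(G)\ge(\Gamma(m,n)-121)\,\mu\ge(\Gamma(m,n)-121)\,\M(G). $$

For Theorem~\ref{t:order}, take such a graph with both partite sets of size
$\lfloor n/2\rfloor$, add an isolated vertex if $n$ is odd, and use
\eqref{e:extreme}.

Finally, for Theorem~\ref{t:degree}, let $D$ be large, and put
$\mu:=\sqrt D$ and $m=n:=\lceil\exp(\log^2D)\rceil$. Then
$n\le\exp(\mu^{1/4})$, and Lemmas \ref{l:random} and~\ref{l:norm}\,ii), the
latter with $a=\log D$, give a bipartite graph with $\Delta(G)\le D$,
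$\M(G)\le\sqrt D$, and
  $$ \textstyle\lmax(G)\ge\big(\frac12\log D-122\big)\sqrt D
                      \ge\big(\frac12\log D-122\big)\,\M(G). $$
This completes the proofs of all the theorems.

\begin{thebibliography}{BFP}

\bibitem[BFP]{BFP} A.~Bhattacharya, S.~Friedland, and U.~N.~Peled,
On the first eigenvalue of bipartite graphs,
\emph{Electron. J. Combin.} \textbf{15} (2008), R144.

\bibitem[BL]{BL} Y.~Bilu and N.~Linial,
Lifts, discrepancy and nearly optimal spectral gap,
\emph{Combinatorica} \textbf{26} (2006), 495--519.

\bibitem[BN]{BN} B.~Bollob\'as and V.~Nikiforov,
Hermitian matrices and graphs: singular values and discrepancy,
\emph{Discrete Math.} \textbf{285} (2004), 17--32.

\bibitem[CL]{CL} F.~Chung and L.~Lu,
Connected components in random graphs with given expected degree sequences,
\emph{Ann. Comb.} \textbf{6} (2002), 125--145.

\bibitem[KV]{KV} R.~Kannan and V.~Vinay,
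Analyzing the structure of large graphs, manuscript, 1999.

\bibitem[L1]{L1} V.~F.~Lev,
The largest eigenvalue and bi-average degree of a graph,
arXiv:1106.0811.

\bibitem[L2]{L2} V.~F.~Lev,
Discrete norms of a matrix and the converse to the expander mixing lemma,
arXiv:1410.5968.

\bibitem[N]{N} V.~Nikiforov,
Cut-norms and spectra of matrices, arXiv:0912.0336.

\end{thebibliography}

\end{document}
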